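\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Rico}{\Ric_0}
\newcommand{\Sbar}{\overline{\Scal}}

\begin{document}
\title[The almost-Schur inequality in $L^p$]{The almost-Schur inequality in $L^p$ on manifolds\\ with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

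\begin{abstract}
We prove that, in every dimension $n\geq 4$, the almost-Schur inequality of De Lellis and Topping holds in $L^p$ with a
constant depending only on $n$ and $p$ if and only if $2\leq p<\infty$. Below the exponent $2$, Schur's lemma is not even
qualitatively stable: we construct closed manifolds with uniformly positive Ricci curvature whose tracefree Ricci tensor
tends to zero in $L^p$ for all $p<2$, while their scalar curvature approaches a nonconstant function.
\end{abstract}

\maketitle

\section*{Introduction}

Schur's lemma is one of the first consequences of the contracted Bianchi identity: in dimension at least $3$, a metric whose
tracefree Ricci tensor vanishes has constant scalar curvature. C. De Lellis and P. M. Topping \cite{dlt} turned it into an
inequality. On a closed manifold with nonnegative Ricci curvature, the $L^2$ distance from the scalar curvature to its mean
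is at most a dimensional constant times the $L^2$ norm of the tracefree Ricci tensor. The result is also credited to
B. Andrews, see \cite{kwong}. No bound on the volume, the diameter or the Weyl tensor is required.

This \emph{almost-Schur inequality} has been extended in several directions. Y. Ge and G. Wang \cite{ge-wang4,ge-wang3}
showed that nonnegative scalar curvature is enough in dimensions $4$ and $3$, and X. Cheng \cite{cheng} and K.-K. Kwong
\cite{kwong} treated other tensors and other lower bounds. All these statements are in $L^2$. For the other exponents,
De Lellis and Topping remarked that their proof applies to any manifold supporting a Calder\'on--Zygmund inequality, see
also J. Roth and J. Scheuer \cite{roth-scheuer}. This leaves the question of which exponents are allowed under the sole
assumption that the Ricci curvature is nonnegative. To our knowledge it has not been answered.

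Much has been learnt since then about the Calder\'on--Zygmund inequality. J. Cao, L.-J. Cheng and A. Thalmaier \cite{cct}
proved it under a lower Ricci bound for exponents between $1$ and $2$, and by duality this leads to the almost-Schur
inequality for $2\leq p<\infty$. For exponents larger than $2$ it fails, see
\cite{dephilippis-nunez,marini-veronelli,hmrv}. These counterexamples only rule out a method of proof, since the
Hessian has to be paired here with the curvature of the metric itself rather than with an arbitrary tensor.

In this note we answer the question in all dimensions $n\geq 4$: the inequality holds in $L^p$ exactly when
$2\leq p<\infty$. More generally, we find all pairs of exponents that can be used on its two sides (Theorem~\ref{thm.range}).
The main result is Theorem~\ref{thm.examples}. It provides closed manifolds with uniformly positive and uniformly pinched
Ricci curvature, whose tracefree Ricci tensor is bounded in $L^2$ and tends to zero in every $L^p$ with $p<2$, and whose
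scalar curvature stays away from the constants even in $L^1$. In dimension $3$ our answer is incomplete: the exponents
$1<p<2$ remain undecided.

The examples are obtained by inserting many small Riemannian Schwarzschild metrics into a collapsed torus bundle over the
$3$-sphere. Surgeries of this kind go back to J.-P. Sha and D. Yang \cite{sha-yang}, and to M. T. Anderson \cite{anderson} for
the use of the Schwarzschild metric. Replacing dust by a lattice of black holes is an old idea in cosmology
\cite{lindquist-wheeler}. Recent works produce positive Einstein metrics on the four-manifolds that occur below
\cite{ozuch,chu-stern}, and nearly Einstein metrics from Schwarzschild fillings \cite{nearly}. What is specific to our
situation is that the black holes are \emph{not} in equilibrium. The force acting on them balances the gradient of the
scalar curvature in the Bianchi identity, and it can be transmitted to them by a positive Ricci tensor that is negligible
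in $L^p$ for every $p<2$.

\section{Basic facts}

All manifolds are smooth and connected, of dimension $n\geq 3$. We denote by $\Rico=\Ric-\frac1n\Scal g$ the tracefree Ricci
tensor, by $\Sbar$ the mean value of the scalar curvature, and by $\Delta=\tr\Hess$ the nonpositive Laplacian. On a closed
manifold, $\|\cdot\|_p$ is the $L^p$ norm for the volume measure \emph{normalized to have total mass one}. It is therefore
nondecreasing in $p$.

\begin{defi}\label{def.adm}
A pair $(q,p)$ in $[1,\infty]^2$ is \emph{admissible in dimension $n$} if there is a constant $C$ such that
\begin{equation}\label{eq.AS}
\|\Scal-\Sbar\|_q \ \leq \ C\,\|\Rico\|_p
\end{equation}
on every closed Riemannian $n$-manifold with $\Ric\geq 0$.
\end{defi}

Both sides of \eqref{eq.AS} scale in the same way. The theorem of \cite{dlt} states that $(2,2)$ is admissible, with
$C^2=4n(n-1)/(n-2)^2$. Its proof starts from the contracted Bianchi identity
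$\operatorname{div}\Rico=\frac{n-2}{2n}\,d\Scal$, which gives, for every smooth function $u$ on a closed manifold,
\begin{equation}\label{eq.bianchi}
\int (\Scal-\Sbar)\,\Delta u \ = \ \frac{2n}{n-2}\int\langle\Rico,\Hess u\rangle .
\end{equation}

We shall need two results from analysis. Let $M$ be closed with $\Ric\geq0$, let $P_s$ be its heat semigroup and $p_s(x,y)$
the heat kernel. The volume $v(y,r)$ of balls is doubling, and by \cite{li-yau,davies}, with derivatives taken in $x$,
\begin{equation}\label{eq.heat}
p_s+\sqrt s\,|\nabla p_s|+s\,|\Delta p_s| \ \leq \ \frac{C(n)}{v(y,\sqrt s)}\,e^{-d(x,y)^2/6s}\qquad\text{for all } s>0 .
\end{equation}
The second result is the criterion of X. T. Duong and A. McIntosh \cite[Theorem 1]{duong-mcintosh}, in the form used for
operators with values in a vector bundle by T. Coulhon and Duong \cite{coulhon-duong}. Suppose that a linear operator $T$
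has norm at most $A$ on $L^2$, and that the kernels $k_t$ of $T(I-P_t)$ satisfy
\begin{equation}\label{eq.DM}
\int_{d(x,y)\geq\sqrt t}|k_t(x,y)|\,d\!\vol(x)\ \leq\ A\qquad\text{for all } y \text{ and all } t>0 .
\end{equation}
Then $T$ is of weak type $(1,1)$, hence bounded on $L^q$ for $1<q\leq2$. The bound depends only on $q$, $A$, the doubling
constant and the constant in \eqref{eq.heat}.

The curvature computations rest on the formula for multiply warped products. If $k$ is a metric and
$\varphi_1,\dots,\varphi_m$ are functions on a manifold $B$, and $\varphi=\sum_j\varphi_j$, then
\begin{equation}\label{eq.warped}
\begin{split}
\Ric\Bigl(k+\sum_j e^{2\varphi_j}dt_j^2\Bigr) \ = \ & \Ric(k)-\sum_j\bigl(\Hess^k\varphi_j+d\varphi_j^2\bigr)\\
& -\sum_j\bigl(\Delta^k\varphi_j+\langle d\varphi_j,d\varphi\rangle_k\bigr)\,e^{2\varphi_j}dt_j^2 .
\end{split}
\end{equation}

Finally, let $e$ be the Euclidean metric of $\RM^3\times\RM^{n-3}$, let $y$ be the variable in $\RM^3$ and $\rho=|y|$. For a
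symmetric $2$-tensor $\gamma$ whose Cartesian coefficients depend only on $y$, we use the pointwise quantity
$$[\gamma]\ =\ |\gamma|+\rho\,|\partial\gamma|+\rho^2\,|\partial^2\gamma| .$$

\begin{lemm}\label{lem.taylor}
Assume that, at some point with $\rho>0$, one has $[\gamma],[\eta]\leq A$ and $e+s\gamma+t\eta\geq e/2$ for all $s,t$ in
$[0,1]$. Then at this point, with $C=C(n,A)$ and $\Ric'$ the linearization of the Ricci tensor at $e$,
\begin{align}
|\Ric(e+\gamma+\eta)-\Ric(e+\gamma)| \ &\leq\ C\rho^{-2}\,[\eta],\label{eq.T1}\\
|\Ric(e+\gamma+\eta)-\Ric(e+\gamma)-\Ric(e+\eta)| \ &\leq\ C\rho^{-2}\,[\gamma]\,[\eta],\label{eq.T2}\\
|\Ric(e+\gamma)-\Ric'(\gamma)| \ &\leq\ C\rho^{-2}\,[\gamma]^2.\label{eq.T3}
\end{align}
\end{lemm}

\begin{proof}
The tensor $\rho^2\Ric(e+\gamma)$ is a universal smooth function of $(\gamma,\rho\,\partial\gamma,\rho^2\partial^2\gamma)$
that vanishes at the origin. The three estimates follow from Taylor's formula on a compact subset of its domain.
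\end{proof}

\section{The inequality for exponents at least two}

This section contains the part of the answer that follows from known techniques. The first lemma is a scale-invariant
version, for closed manifolds, of the estimate of Cao, Cheng and Thalmaier \cite{cct}. We repeat their argument because the
dependence of the constant matters here.

\begin{lemm}\label{lem.CZ}
Let $M^n$ be closed with $\Ric\geq0$, and let $1<q\leq2$. Then $\|\Hess u\|_q\leq C(n,q)\,\|\Delta u\|_q$ for every smooth
function $u$.
\end{lemm}

\begin{proof}
Define $T\phi=\Hess u$, where $\Delta u=\phi-\bar\phi$. By Bochner's formula, $T$ has norm at most $1$ on $L^2$. Moreover
$T(I-P_t)=-\int_0^t\Hess P_s\,ds$.

Fix $y$ and $s$, and set $d=d(\cdot,y)$, $u=p_s(\cdot,y)$ and $W=e^{d^2/6s}$. We multiply the inequality
$\frac12\Delta|\nabla u|^2\geq|\Hess u|^2+\langle\nabla u,\nabla\Delta u\rangle$ by $W$ and integrate by parts once. With
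Young's inequality, \eqref{eq.heat} and the doubling property, this gives
$$\int W\,|\Hess u|^2\ \leq\ C\int\Bigl(W(\Delta u)^2+\frac{|\nabla W|^2}{W}\,|\nabla u|^2\Bigr)\ \leq\
\frac{C}{s^2\,v(y,\sqrt s)} .$$
Doubling also gives $\int_{d\geq\sqrt t}W^{-1}\leq C\,v(y,\sqrt s)\,e^{-t/12s}$. By the Cauchy--Schwarz inequality,
$$\int_{d\geq\sqrt t}|\Hess u|\ \leq\ C\,s^{-1}e^{-t/24s}.$$
The integral of the right-hand side over $0<s<t$ does not depend on $t$. Hence \eqref{eq.DM} holds with a dimensional
constant, and the lemma follows.
\end{proof}

The second lemma collects the obstructions that are already visible near the round metric.

\begin{lemm}\label{lem.linear}
In any dimension $n\geq3$, the pairs $(1,1)$ and $(\infty,\infty)$ are not admissible, and neither is $(q,p)$ if $q>p$.
\end{lemm}

\begin{proof}
Let $u$ be a smooth function on the unit sphere $\SM^n$. The conformal metrics $e^{2tu}g_{\SM^n}$ have positive Ricci
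curvature for small $t$, and
$$\Scal-\Sbar=-2(n-1)\,t\,\bigl(\Delta u+n(u-\bar u)\bigr)+O(t^2),\qquad \Rico=-(n-2)\,t\,\Hess_0u+O(t^2),$$
where $\Hess_0$ is the tracefree Hessian. If $(q,p)$ is admissible, we thus get
$\|\Delta u+n(u-\bar u)\|_q\leq C\|\Hess_0u\|_p$. We apply this to $u(x)=\lambda^2v(x/\lambda)$ in normal coordinates, with
$v\in C_c^\infty(\RM^n)$, and let $\lambda\to0$. The two sides are of order $\lambda^{n/q}$ and $\lambda^{n/p}$, which
excludes $q>p$. For $q=p$ we obtain the Euclidean inequality
$$\|\Delta v\|_{L^p(\RM^n)}\ \leq\ C\,\|\Hess_0v\|_{L^p(\RM^n)}.$$
When $p=\infty$, it is violated by $v=\zeta(x)\,|x|^2\log(|x|^2+\sigma)$ as $\sigma\to0$, where $\zeta$ is a fixed cut-off
function equal to $1$ near the origin: $\Hess_0v$ remains bounded whereas $\Delta v(0)=2n\log\sigma$. When $p=1$, it
contradicts D. Ornstein's theorem \cite{ornstein}, according to which an $L^1$ estimate between homogeneous constant
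coefficient operators of the same order can hold only if the operator on the left is a linear combination of those on the right.
\end{proof}

\begin{theo}\label{thm.positive}
Let $n\geq3$ and $2\leq p\leq\infty$. Then $(q,p)$ is admissible in dimension $n$ if and only if $q\leq p$ and $q<\infty$.
\end{theo}

\begin{proof}
The conditions are necessary by Lemma \ref{lem.linear}. Since the norms are nondecreasing in the exponent, it remains to
show that $(p,p)$ is admissible for $2\leq p<\infty$. Let $p'\in(1,2]$ be the conjugate exponent, let $\phi$ be smooth, and
solve $\Delta u=\phi-\bar\phi$. By \eqref{eq.bianchi} and Lemma \ref{lem.CZ},
$$\frac{1}{\vol M}\int(\Scal-\Sbar)\,\phi\ \leq\ \frac{2n}{n-2}\,\|\Rico\|_p\,\|\Hess u\|_{p'}\ \leq\
C(n,p)\,\|\Rico\|_p\,\|\phi\|_{p'} ,$$
and one concludes by duality.
\end{proof}

\section{Counterexamples below the exponent two}

From now on $n\geq4$ and $m=n-3$. The construction has three ingredients:
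\begin{enumerate}
\item[(1)] a metric on $\SM^3\times T^m$ whose Ricci tensor is a \emph{nonconstant} multiple of the metric, up to terms of
the form produced by dust;
\item[(2)] a deformation of the Schwarzschild metric whose Ricci curvature is positive and decays at a suitable rate;
\item[(3)] a $C^1$-small change of the first metric that gathers the dust into small separated clouds.
\end{enumerate}
Each cloud is then replaced by a black hole of the same mass.

Let $h$ be the unit round metric of $\SM^3\subset\RM^4$. We define functions on $\SM^3$ by
$$f=1+\frac{x_1}{2n},\qquad \omega=1-\frac1f,\qquad \Lambda=\frac{2+4\omega}{n-2},$$
and we set $f_1=f$, $\mu_1=\Lambda-3\omega$, and $f_j=1$, $\mu_j=\Lambda$ for $2\leq j\leq m$. As
$|\omega|\leq\frac1{2n-1}$, we have $\Lambda>\frac1n$, and all the $\mu_j$ are positive. For a small parameter $\eps>0$,
consider on $\SM^3\times(\RM/2\pi\eps\ZM)^m$ the tensors
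$$g_0=h+\sum_{j=1}^m f_j^2\,dt_j^2,\qquad D_j=h-f_j^2\,dt_j^2 .$$

\begin{lemm}\label{lem.background}
One has $\Ric(g_0)=\Lambda\,g_0+\sum_j\mu_jD_j$.
\end{lemm}

\begin{proof}
Since $\Hess f=-(f-1)h$, Formula \eqref{eq.warped} shows that the eigenvalues of $\Ric(g_0)$ are $2+\omega$ along $\SM^3$,
$3\omega$ along the first circle, and $0$ along the other circles. Those of the right-hand side are
$\Lambda+\sum_j\mu_j=(n-2)\Lambda-3\omega$, $\Lambda-\mu_1$ and $\Lambda-\mu_j$, which are the same numbers.
\end{proof}

We turn to the model for the black holes. Given $a>0$ and $\delta>0$, we write $r=\rho/a$ and
\begin{equation}\label{eq.model}
\begin{gathered}
G \ = \ \frac{d\rho^2}{V}+\rho^2g_{\SM^2}+V\,d\tau^2+e^{2\varphi}\sum_{l=1}^{m-1}dz_l^2,\\
V=1-\frac1r-\delta\Bigl(r^{1/4}-\frac1r\Bigr),\qquad \varphi=-\kappa\,\delta\,r^{1/4},\qquad \kappa=\frac1{16m}.
\end{gathered}
\end{equation}
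For $\delta=0$, this would be the product of the Riemannian Schwarzschild metric with a flat factor.

\begin{lemm}\label{lem.model}
Consider $G$ in the region where $r\geq1$ and $\delta r^{1/4}\leq\frac14$, and let $\tau$ have period
$4\pi a/(1-\frac54\delta)$. Then $G$ extends to a smooth metric across $\{r=1\}$, where the $\tau$-circles shrink to
points, and
\begin{equation}\label{eq.margin}
c\,\delta\,a^{-2}r^{-7/4}\,G\ \leq\ \Ric(G)\ \leq\ C\,\delta\,a^{-2}r^{-7/4}\,G
\end{equation}
for positive constants $c$ and $C$ depending only on $n$.
\end{lemm}

\begin{proof}
By scaling we may take $a=1$. We have $V(1)=0$ and
$$(rV)'=1-\tfrac54\,\delta r^{1/4}\in[\tfrac12,1],\qquad (rV)''=-\tfrac5{16}\,\delta r^{-3/4}.$$
Hence $0<V\leq1$ for $r>1$, and $|V'|\leq1/r$. The period of $\tau$ is $4\pi/V'(1)$, so the metric
$k=V^{-1}dr^2+r^2g_{\SM^2}+Vd\tau^2$ closes up smoothly on the product of a disc with $\SM^2$, and $r$ is a smooth function
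there. The eigenvalues of $\Ric(k)$ are
$$-\frac{(rV)''}{2r}=\frac5{32}\,\delta r^{-7/4}\qquad\text{and}\qquad\frac{1-(rV)'}{r^2}=\frac54\,\delta r^{-7/4},$$
on the $(r,\tau)$-plane and on $\SM^2$ respectively. This settles the case $m=1$.

For $m\geq2$ we use \eqref{eq.warped} over the base metric $k$. The eigenvalues of $\Hess^k\varphi$ are
$V\varphi''+\frac12V'\varphi'$, $\frac12V'\varphi'$ and $V\varphi'/r$, all bounded in absolute value by
$\kappa\delta r^{-7/4}$. Moreover $|d\varphi|^2\leq\kappa^2\delta r^{-7/4}$ and
$$-\Delta^k\varphi\ =\ \frac{\kappa\delta}{4r^2}\,\bigl(r^{1/4}\cdot rV\bigr)'\ \geq\ \frac{\kappa}{8}\,\delta r^{-7/4}.$$
After division by $\delta r^{-7/4}$, the Ricci curvature of $G$ is therefore bounded above, and it is at least
$\frac5{32}-(m-1)(\kappa+\kappa^2)>0$ in the directions of the base and at least $\frac\kappa8-(m-1)\kappa^2>0$ in the
$z$-directions.
\end{proof}

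Fix a smooth function $\chi:\RM\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. The profile of
our clouds will be the radial function on $\RM^3$ given by
$$b(y)=\frac1{4\pi}\,\Delta\Bigl(\frac{\chi(|y|)}{|y|}\Bigr)\quad\text{for }y\neq0,\qquad b(0)=0 .$$
It is smooth, supported in $\{\frac12\leq|y|\leq\frac34\}$, and its integral is $1$ by the divergence theorem. Its sign plays
no role. In the rest of the section, $o(1)$ denotes a quantity that tends to zero \emph{uniformly} as $\eps\to0$.

\begin{lemm}\label{lem.clouds}
There are constants $\lambda,C>0$ depending only on $n$ with the following property. For all small $\eps$, with
$\ell=\lambda\eps^{1/3}$, there exist disjoint finite sets $X_1,\dots,X_m\subset\SM^3$ and smooth functions
$\psi_1,\dots,\psi_m$ on $\SM^3$ such that:
\begin{enumerate}
\item[(i)] the union of the $X_j$ is $4\ell$-separated and has at most $C/\eps$ points;
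\item[(ii)] $|\psi_j|+|\nabla\psi_j|=o(1)$ and $|\Hess\psi_j|\leq C/\ell$;
\item[(iii)] with $\psi=\sum_j\psi_j$, the metric $g_1=e^{2\psi}h+\sum_je^{-2\psi_j}f_j^2\,dt_j^2$ satisfies
$$\Ric(g_1)=\Lambda\,g_0+\sum_j\nu_jD_j+o(1),\qquad
\nu_j=\sum_{x\in X_j}\frac{\pi\eps f_j(x)}{\ell^3}\;b\Bigl(\frac{\exp_x^{-1}(\cdot)}{\ell}\Bigr).$$
\end{enumerate}
\end{lemm}

\begin{proof}
Take a maximal $\eps^{1/6}$-separated subset of $\SM^3$. It has $O(\eps^{-1/2})$ points, and each of its Voronoi cells $Q$
has diameter at most $2\eps^{1/6}$ and contains the ball of radius $\frac12\eps^{1/6}$ around its center. The concentric ball of
radius $\frac14\eps^{1/6}$ contains a $4\ell$-separated set with at least $c\lambda^{-3}\eps^{-1/2}$ points. We assign
$$\Bigl\lfloor\frac1{\pi\eps}\int_Q\frac{\mu_j}{f_j}\Bigr\rfloor\ \leq\ C\eps^{-1/2}$$
of these points to $X_j$, for each $j$, which is possible once $\lambda$ has been fixed small enough. Then (i) holds, and the
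measures $\sum_{x\in X_j}\pi\eps f_j(x)\,\delta_x$ converge weakly to $\mu_j\,d\!\vol_h$.

The terms of $\nu_j$ have disjoint supports and $\eps/\ell^3$ is constant. Hence $|\nu_j|\leq C$ and
$|\nabla\nu_j|\leq C/\ell$. Since $b$ has integral $1$, the functions $\nu_j$ converge to $\mu_j$ in the sense of measures,
and therefore weakly in $L^6$. In particular, the mean value $c_j$ of $\nu_j-\mu_j$ tends to $0$. Let $\psi_j$ be the solution with mean zero of
$$-\Delta\psi_j=\nu_j-\mu_j-c_j .$$
It tends to $0$ weakly in $W^{2,6}(\SM^3)$, hence strongly in $C^1$. The Schauder estimate on a ball of radius $\ell$, applied
to $\psi_j$ minus its value at the center, gives
$$|\Hess\psi_j|\ \leq\ C\bigl(\ell^{-1}\sup|\nabla\psi_j|+\sup|\Delta\psi_j|+\ell\sup|\nabla\Delta\psi_j|\bigr)\ \leq\ C/\ell .$$
This proves (ii).

For (iii), we apply \eqref{eq.warped} with $k=e^{2\psi}h$ and $\varphi_j=\log f_j-\psi_j$. In dimension $3$,
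$$\Ric(k)=\Ric(h)-\Hess\psi+d\psi^2-(\Delta\psi+|d\psi|^2)\,h ,$$
whereas $-\sum_j\Hess^k\varphi_j=-\sum_j\Hess\log f_j+\Hess\psi+o(1)$. The two Hessians of $\psi$ cancel. The only second
derivatives of the $\psi_j$ left in \eqref{eq.warped} are their Laplacians, which are bounded, and so
$$\Ric(g_1)\ =\ \Ric(g_0)-\sum_j(\Delta\psi_j)\,D_j+o(1).$$
Lemma \ref{lem.background} and the equation for $\psi_j$ now give (iii).
\end{proof}

These three lemmas allow us to prove our main result.

\begin{theo}\label{thm.examples}
For every $n\geq4$ there are a constant $C$ and closed Riemannian $n$-manifolds $(M_\eps,g_\eps)$, defined for all small
$\eps>0$, such that
$$\Ric\geq\tfrac1n\,g_\eps,\qquad \Ric\geq C^{-1}\Scal\,g_\eps,\qquad \|\Rico\|_2\leq C,$$
and such that, as $\eps\to0$,
$$\|\Rico\|_p\longrightarrow0\quad\text{for every }p<2,\qquad\text{whereas}\qquad
\|\Scal-\Sbar\|_1\longrightarrow\frac{2}{n-2}\,\|x_1\|_{L^1(\SM^3)}>0 ,$$
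the last norm being taken with respect to the normalized measure of $\SM^3$.
\end{theo}

\begin{proof}
We take $\delta=K\eps$ in \eqref{eq.model}, where $K\geq1$ is a constant to be fixed later. Throughout the proof, $\eps$ is
small depending on $K$. The terms $o(1)$ may depend on $K$, but the constants $c$ and $C$, and those implied by $O(\cdot)$,
depend only on $n$ until $K$ has been chosen. All the errors will be compared with the function
$$w\ =\ \eps^{3/4}\rho^{-7/4}.$$
Notice that
\begin{equation}\label{eq.w}
\eps\rho^{-2}\leq2w\quad\text{for }\rho\geq\eps/4,\qquad\qquad w=O(\eps^{1/6})\quad\text{for }\rho\geq\ell/2 .
\end{equation}

\smallskip
\emph{The metric $g_1$ near a cloud.} Let $x\in X_j$, and put $F_l=e^{-\psi_l(x)}f_l(x)$ for $1\leq l\leq m$. We use as
coordinates $y$ the normal coordinates of $h$ at $x$ multiplied by $e^{\psi(x)}$, together with $\tau=F_jt_j$ and the
functions $F_lt_l$, $l\neq j$, which we rename $z_1,\dots,z_{m-1}$. The \emph{cell} of $x$ is the region $\{\rho\leq\ell\}$,
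where $\rho=|y|$. The cells are pairwise disjoint and contain the supports of the $\nu_j$. In the cell of $x$ we can write
$g_1=e+\eta$, where $\eta$ depends only on $y$ and vanishes at $y=0$. By Lemma \ref{lem.clouds}\,(ii), $|\partial\eta|\leq C$
and $|\partial^2\eta|\leq C/\ell$, so that
\begin{equation}\label{eq.eta}
[\eta]\ \leq\ C\rho\qquad\text{for }\rho\leq\ell .
\end{equation}
The period of $\tau$ is $2\pi\eps F_j$. It is the one required by Lemma \ref{lem.model} if we choose
$$a\ =\ \tfrac12\bigl(1-\tfrac54\delta\bigr)\,\eps F_j\ =\ \tfrac12\bigl(1+o(1)\bigr)\,\eps f_j(x).$$
In particular $\eps/4\leq a\leq\eps$. Since $\eps/\ell^3$ is constant and $b$ is Lipschitz, Lemma \ref{lem.clouds}\,(iii) reads, in
this cell,
\begin{equation}\label{eq.cell}
\Ric(g_1)\ =\ \Lambda\,e+2\pi a\,\ell^{-3}\,b(y/\ell)\,\bigl(|dy|^2-d\tau^2\bigr)+o(1).
\end{equation}

\smallskip
\emph{Truncation of the model.} For $\rho\leq\ell$ we have $\delta r^{1/4}\leq2K\rho^2w=o(1)$. Lemma \ref{lem.model} thus
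applies to $G$ on $\{a\leq\rho\leq\ell\}$, and it gives
\begin{equation}\label{eq.RicG}
cKw\,G\ \leq\ \Ric(G)\ \leq\ CKw\,G .
\end{equation}
Expanding \eqref{eq.model} for $3a\leq\rho\leq\ell$, we find
$$G=e+\frac a\rho\,(d\rho^2-d\tau^2)+\gamma_1,\qquad [\gamma_1]\leq C\bigl(\eps^2\rho^{-2}+K\rho^2w\bigr).$$
Let $\Phi(\rho)=-\chi(\rho/\ell)\,a/2\rho$ and
$$\gamma_0=2\rho\,\Phi'\,d\rho^2+2\Phi\,d\tau^2,\qquad \widehat G=e+\gamma_0+\chi(\rho/\ell)\,\gamma_1 .$$
Then $\widehat G=e$ for $\rho\geq3\ell/4$, and $\widehat G=G$ for $3a\leq\rho\leq\ell/2$, so we may extend $\widehat G$ by $G$ to
$\rho\geq a$. Moreover
\begin{equation}\label{eq.Ghat}
[\widehat G-e]\ \leq\ C\bigl(\eps\rho^{-1}+K\rho^2w\bigr)\qquad\text{for }3a\leq\rho\leq\ell .
\end{equation}
To first order in $\Phi$, the metric $(1+2\rho\Phi')\,d\rho^2+\rho^2g_{\SM^2}$ has radial Ricci curvature
$2\Phi''+2\Phi'/\rho$ and tangential Ricci curvature $\Phi''+3\Phi'/\rho$. Subtracting $\Hess\Phi$ as in \eqref{eq.warped}
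leaves $\Delta\Phi$ in both cases, and the $\tau$-direction has curvature $-\Delta\Phi$. Hence
$$\Ric'(\gamma_0)\ =\ (\Delta\Phi)\,\bigl(|dy|^2-d\tau^2\bigr)\ =\ -2\pi a\,\ell^{-3}\,b(y/\ell)\,\bigl(|dy|^2-d\tau^2\bigr).$$
On the annulus $\{\ell/2\leq\rho\leq\ell\}$, both $\rho^{-2}[\gamma_0]^2$ and $\rho^{-2}[\gamma_1]$ are
$O(\eps^2\ell^{-4}+Kw)=o(1)$. By \eqref{eq.T1} and \eqref{eq.T3}, we get there
\begin{equation}\label{eq.annulus}
\Ric(\widehat G)\ =\ -2\pi a\,\ell^{-3}\,b(y/\ell)\,\bigl(|dy|^2-d\tau^2\bigr)+o(1).
\end{equation}

\smallskip
\emph{The glued manifold.} In each cell we remove $\{\rho<a\}$, collapse the $\tau$-circles lying over $\{\rho=a\}$, and set
$$g_\eps\ =\ \widehat G+\bigl(1-\chi(\rho/6a)\bigr)\,\eta .$$
This metric equals $G$ for $\rho\leq3a$ and $g_1$ for $\rho\geq3\ell/4$. Extending it by $g_1$ outside the cells, we obtain a
smooth metric on a closed connected manifold $M_\eps$, which comes with a projection to $\SM^3$. Functions on $\SM^3$ are
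pulled back to $M_\eps$ by this projection, and we extend $w$ by zero outside the cells.

We claim that
\begin{equation}\label{eq.claim}
\Ric(g_\eps)-\Lambda\,g_\eps\ =\
\begin{cases}
\Ric(G)+O(w)+o(1)&\text{in the regions }\{\rho\leq\ell/2\},\\
o(1)&\text{everywhere else.}
\end{cases}
\end{equation}
Outside the cells, this is Lemma \ref{lem.clouds}\,(iii). For $\rho\leq3a$ we have $g_\eps=G$, and $\Lambda=O(w)$ because
$w\geq c/\eps$. For $\rho\geq3a$, the assumptions of Lemma \ref{lem.taylor} hold with a dimensional constant $A$, in view of
\eqref{eq.model}, \eqref{eq.eta} and \eqref{eq.Ghat}. If $3a\leq\rho\leq6a$, we still have $w\geq c/\eps$, and \eqref{eq.T1}
and \eqref{eq.eta} give
$$\Ric(g_\eps)\ =\ \Ric(G)+O(1/\rho)\ =\ \Ric(G)+O(w).$$
If $6a\leq\rho\leq\ell$, then $g_\eps=e+(\widehat G-e)+\eta$. By \eqref{eq.T2}, \eqref{eq.eta} and \eqref{eq.Ghat},
$$\Ric(g_\eps)\ =\ \Ric(\widehat G)+\Ric(g_1)+O\bigl(\eps\rho^{-2}+K\rho\,w\bigr).$$
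The last term is $O(w)$, by \eqref{eq.w} and because $K\ell\leq1$. We also have $g_\eps-e=O(w)+o(1)$ in this range. For
$\rho\leq\ell/2$, the claim now follows from \eqref{eq.cell}, since $b(y/\ell)=0$ and $\widehat G=G$. For $\rho\geq\ell/2$,
the terms containing $b$ in \eqref{eq.cell} and \eqref{eq.annulus} cancel, and $w=o(1)$. This proves \eqref{eq.claim}.

In the regions $\{\rho\leq\ell/2\}$, the metrics $g_\eps$ and $G$ agree up to a factor $1+o(1)$. The constant in the term
$O(w)$ of \eqref{eq.claim} does not depend on $K$. In view of \eqref{eq.RicG}, we can therefore fix $K=K(n)$ so large that
$\Ric(G)$ absorbs this term. With $C$ now depending on this choice, we obtain on the whole of $M_\eps$
\begin{equation}\label{eq.final}
\bigl(w-o(1)\bigr)\,g_\eps\ \leq\ \Ric(g_\eps)-\Lambda\,g_\eps\ \leq\ \bigl(Cw+o(1)\bigr)\,g_\eps .
\end{equation}
As $\min\Lambda>\frac1n$, the two pointwise bounds of the theorem follow.

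\smallskip
\emph{Integral estimates.} The volume element of $G$ is $e^{(m-1)\varphi}\,dy\,d\tau\,dz$. Consequently, the density of
$d\!\vol_{g_\eps}$ with respect to $d\!\vol_{g_0}$ is bounded, and it equals $1+O(\eps/\rho)+o(1)$ in the cells and $1+o(1)$
outside them. There are at most $C/\eps$ cells, so that
$$\sum_{\text{cells}}\int_{\rho\leq\ell}\frac\eps\rho\,dy=O(\ell^2),\qquad\sum_{\text{cells}}\int_{\rho\leq a}dy=O(\eps^2).$$
It follows that the normalized volume of $M_\eps$ projects to a measure on $\SM^3$ that converges in total variation to the
probability measure $f\,d\!\vol_h/\vol(\SM^3)$. It also follows that, for $\frac{12}7<p\leq2$,
$$\|w\|_p^p\ \leq\ \frac C\eps\int_{\eps/4}^{\infty}\eps^{3p/4}\rho^{\,2-7p/4}\,d\rho\ \leq\ C_p\,\eps^{2-p}.$$
By \eqref{eq.final}, $\Ric(g_\eps)-\Lambda g_\eps$ is thus bounded in $L^2$ and tends to zero in $L^p$ for all $p<2$. The same
is true of its tracefree part, which is $\Rico$, and of its trace, which is $\Scal-n\Lambda$. Finally
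$\omega f=f-1=x_1/2n$ has mean zero on $\SM^3$, so that $\Sbar\to\frac{2n}{n-2}$ and
$$\|\Scal-\Sbar\|_1\ \longrightarrow\ \frac{4n}{n-2}\,\frac1{\vol(\SM^3)}\int_{\SM^3}|\omega|\,f\,d\!\vol_h\ =\
\frac2{n-2}\,\|x_1\|_{L^1(\SM^3)} .$$
This is the last assertion of the theorem.
\end{proof}

The decay rate $\frac74$ in \eqref{eq.margin} could be replaced by any number strictly between $\frac32$ and $2$. The upper
limit is needed for the model to have positive Ricci curvature, and the lower one for $w$ to be square integrable at
infinity in $\RM^3$. The latter condition explains why the base has dimension $3$, whatever the value of $n$.

The manifolds $M_\eps$ collapse, and their topology becomes unbounded. For $n=4$ they are the connected sums of copies of
$\SM^2\times\SM^2$ considered by Sha and Yang \cite{sha-yang}. We do not know whether the inequality for $1<p<2$ can be
restored by allowing the constant to depend on the topology, or by a noncollapsing assumption. Nor does the construction
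apply when $n=3$, where there is no Ricci-flat model to insert. In that dimension, Lemma \ref{lem.linear} and
Theorem~\ref{thm.positive} decide all pairs $(q,p)$ except those with $q\leq p$ and $1<p<2$.

In all other dimensions, Theorem \ref{thm.examples} excludes every pair with $p<2$, because the left-hand side of
\eqref{eq.AS} is at least the $L^1$ norm. Together with Theorem \ref{thm.positive}, this gives the complete list:

\begin{theo}\label{thm.range}
Let $n\geq4$ and $1\leq p,q\leq\infty$. There is a constant $C=C(n,p,q)$ such that
$$\|\Scal-\Sbar\|_q\ \leq\ C\,\|\Rico\|_p$$
on all closed Riemannian $n$-manifolds with nonnegative Ricci curvature if and only if $p\geq2$, $q\leq p$ and $q<\infty$. In
particular, the almost-Schur inequality holds in $L^p$ if and only if $2\leq p<\infty$.
\end{theo}

\end{document}
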